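\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Th}{T(\gamma^n)}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumptions}[thm]{Assumptions}
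\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The optimal singular set for cycles mod 2]{The optimal singular set in the smooth approximation of integral cycles mod 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every dimension $m$ and codimension $n$ we determine the least $d$ such that every $m$-dimensional integral cycle mod 2 in a closed Riemannian $(m+n)$-manifold can be approximated, in flat norm and in area, by submanifolds which are smooth outside a set of dimension $d$. Caldini proved that $m-n-1$ suffices. We show that this bound can be lowered for all $m>n$ when $n+1$ is a power of two, and for $m=n+1$ when $n$ is a power of two, and that it is optimal in all other cases. We also prove that every cycle can be approximated with the least singular dimension occurring in its homology class. As a consequence we find, in each codimension, the least dimension of a closed manifold carrying a mod 2 homology class with no embedded representative.
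\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main theorem and corollaries}

A mod 2 homology class of a closed manifold need not contain an embedded submanifold, so a smooth approximation theorem for cycles mod 2 must allow a singular set. Caldini \cite[Theorem 1.1]{Cal} proved that, for cycles of dimension $m$ and codimension $n$, this set can be placed in the $(m-n-1)$-skeleton of a triangulation. The purpose of this article is to find the optimal dimension of the singular set for all $m$ and $n$.

Set $d(m,1):=-1$, and for $n\geq2$ define $d(m,n)$ by the following table. The value $-1$ stands for the empty set.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
\hfill m-n & \ \leq 0\ & \ 1\ & \ 2\ & \ 3\ & \ 4\ & \geq 5\\ \hline
n+1\text{ a power of two} & -1 & -1 & -1 & 0 & 1 & m-n-2\\
n\text{ a power of two} & -1 & -1 & 1 & 2 & 3 & m-n-1\\
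\text{all other } n & -1 & 0 & 1 & 2 & 3 & m-n-1
\end{array}
\]

\begin{thm}\label{t:main}
Let $\M$ be a connected smooth closed Riemannian $(m+n)$-manifold, orientable or not, let $T$ be an integral cycle mod 2 in a class $\tau\in H_m(\M,\Z_2)$, and put $d=d(m,n)$. For every $\varepsilon>0$ there are a smooth triangulation $\K$ of $\M$ and a smooth $m$-dimensional submanifold $\Sigma$ of $\M\setminus\K^{d}$ such that the following hold.
\begin{enumerate}
\item $\Ha^m(\Sigma)\leq\Mass(T)+\varepsilon$.
\item $\cur{\Sigma}-T=\partial S$ for an integral current mod 2 $S$ in $\M$ with $\Mass(S)<\varepsilon$. In particular $\cur{\Sigma}$ is a cycle in $\tau$.
\item If $k$ is an integer with $-1\leq k<d$, and some cycle in $\tau$ has $\Ha^{k+1}$-null singular set, then $\Sigma$ can be taken to be a smooth submanifold of $\M\setminus\K^k$.
\end{enumerate}
\end{thm}

No entry of the table can be lowered. This remains so if one drops the requirement of approximating $T$ and allows an arbitrary closed singular set.

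\begin{thm}[Optimality]\label{t:sharp}
Suppose that $d=d(m,n)\geq0$. Then there are a connected closed Riemannian $(m+n)$-manifold $\M$, a class $\tau\in H_m(\M,\Z_2)$ and a constant $c>0$ such that $\Ha^{d}(\Sing T)\geq c$ for every integral cycle mod 2 $T$ in $\tau$.
\end{thm}

\begin{remark}
Theorem 1.1 of \cite{Cal} gives (1) and (2) with $m-n-1$ in place of $d(m,n)$, and the case $k=-1$ of (3). Theorem \ref{t:main} lowers that bound for every $m>n$ in the codimensions $3,7,15,\dots$, and removes the singular set when $m=n+1$ and $n$ is a power of two. The sharpness example in \cite[Section 6]{Cal} concerns the pair $(m,n)=(4,2)$, where the two bounds agree.
\end{remark}

Reading off where $d(m,n)$ first becomes nonnegative gives the exact range of dimensions in which Thom's realization problem mod 2 always has a solution.

\begin{corollary}[Realization by submanifolds]\label{c:thom}
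Let $n\geq2$. The least dimension of a closed manifold carrying a mod 2 homology class of codimension $n$ with no smooth embedded representative is $2n+3$ if $n+1$ is a power of two, $2n+2$ if $n$ is a power of two, and $2n+1$ otherwise.
\end{corollary}

For example, all classes of codimension $3$ in closed $8$-manifolds are embedded, and this fails in dimension $9$. Applying Theorem \ref{t:main} to a mass minimizer, and Theorem \ref{t:sharp} for the converse, we also obtain the following.

\begin{corollary}[Absence of Lavrentiev gaps]
The following holds if and only if $d(m,n)=-1$: in every $m$-dimensional mod 2 homology class of every closed Riemannian $(m+n)$-manifold, the least mass of a cycle equals the infimum of the volumes of the smooth embedded representatives.
\end{corollary}

The next conventions are in force throughout.

\begin{assumptions}\label{a:1}
The integers $m,n$ are positive, $\M,\tau,T$ are as in Theorem \ref{t:main}, and $x\in H^n(\M,\Z_2)$ is the Poincar\'e dual of $\tau$. Unspecified coefficients are $\Z_2$. The $j$-skeleton of a triangulation $\K$ is $\K^j$, with $\K^{-1}=\emptyset$. A \emph{submanifold of} an open set $X\subset\M$ is smooth, embedded, without boundary, and closed as a subset of $X$. It may be empty or disconnected.
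\end{assumptions}

\subsection{Motivation and overview of the proof}\leavevmode

\medskip
\noindent\textbf{Previous literature}
\smallskip

\noindent
Almgren, Browder, Caldini and De Lellis \cite{ABCD} proved that integral cycles can be approximated by submanifolds with singularities of codimension $5$. Their method combines the Pontrjagin--Thom construction with diffeomorphisms that squeeze a neighborhood of a skeleton. Caldini \cite{Cal} carried it over to cycles mod 2, and Caldini and Skorobogatova \cite{CS} to the approximation of cycles mod $k$ by $\Z_k$-manifolds. The geometric part of our proof follows this method. From \cite{CS} we take the idea of working directly in the open complement of a skeleton.

The bound $m-n-1$ in \cite{Cal} comes from Thom's theorem that the Thom space $\Th$ is $2n$-equivalent to a product of Eilenberg--MacLane spaces. Thom also analyzed the smallest codimensions separately, and obtained embedded representatives when $n=1$, when $m\leq n$, and when $(m,n)$ is $(3,2)$ or $(4,3)$, see \cite[Th\'eor\`eme II.26]{Thom}. This study was continued by Suzuki \cite{Suz}. In the negative direction, Teichner's construction \cite{Tei} gives a non-embedded class with $(m,n)=(4,2)$. Grant and Sz\H{u}cs \cite{GS} found classes which are not even immersed in every codimension $n\geq2$, in ambient dimension $4n+3$ for even $n$ and $4n+15$ for odd $n$.

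The relations in $H^*(\Th)$ that we use are of a classical kind. They appear in Brown's criterion for a map to be cobordant to an embedding \cite{Bro}, and Crowley and Grant \cite{CG} use a similar relation, in the oriented Thom space of rank $11$, to exhibit immersed classes which are not embedded. Powers of two enter through normal Stiefel--Whitney classes of nearly top degree, as in Massey's work \cite{Mas}.

\medskip
\noindent\textbf{Differences with earlier work and new constructions}
\smallskip

\noindent
We have to understand $\Th$ beyond degree $2n$, where cup products impose conditions on a class induced from the Thom class. When $n+1\geq4$ is a power of two, we show that up to dimension $2n+2$ a single condition remains: $(\Sq^1x)^2$ must be divisible by $x$ (Theorem \ref{t:criterion}). Poincar\'e duality forces this divisibility on closed manifolds of dimension at most $2n+4$, but not in dimension $2n+5$. This explains the jump in the first row of the table.

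Since duality can remove obstructions in this way, Theorem \ref{t:sharp} requires examples of the least possible dimension, and thickened skeleta of Eilenberg--MacLane spaces are too large. We use explicit sphere bundles over $\RP^1$ and $\RP^3$, Teichner's manifold, and an $11$-manifold obtained from a two-stage Postnikov system.

\medskip
\noindent\textbf{Outline of the proof}
\smallskip

\noindent
In Section \ref{s:prelim} we attach to $\tau$ an integer $d(\tau)$, which records the largest skeleton of $\M$ on which $x$ is induced from the Thom class. Section \ref{s:squeeze} contains a squeezing lemma for the complement of a skeleton, which also applies to submanifolds of infinite volume. In Section \ref{s:GMT} we prove that every cycle in $\tau$ can be approximated with singularities in a $d(\tau)$-skeleton, and that no cycle in $\tau$ has a singular set of smaller dimension. It remains to compute the maximum of $d(\tau)$. Section \ref{s:proof} proves $d(\tau)\leq d(m,n)$, using a dimension count given in Appendix \ref{s:app}, and Section \ref{s:opt} shows that equality occurs.

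\section{Notation and preliminary results}\label{s:prelim}

\subsection{Theory of integral currents mod 2}

We refer to \cite{Fle} and \cite[4.2.26]{Fed}. All currents are taken mod 2, $\Mass$ is the mod 2 mass, and $\cur{\Sigma}$ is the current carried by a submanifold $\Sigma$ of finite volume. A point is \emph{regular} for a cycle $T$ if, in some open neighborhood of it, $T$ is carried by a submanifold of that neighborhood. The other points form the closed set $\Sing T$. We use two standard facts.

\begin{itemize}
\item[(F1)] A $j$-dimensional flat chain whose support is $\Ha^j$-null vanishes \cite[Theorem 3.1]{Whi}.
\item[(F2)] There are $c_0,C_0>0$, depending only on $\M$, such that every $m$-cycle $R$ in $\M$ with $\Mass(R)\leq c_0$ bounds an integral current in $\M$ of mass at most $C_0\Mass(R)^{(m+1)/m}$. This is the mod 2 form of the isoperimetric inequality \cite[4.4.2 and 4.2.26]{Fed}.
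\end{itemize}

From the existing approximation theory we need only the following weak statement. It is contained in \cite[Theorem 1.1]{Cal}, and corresponds to the first, polyhedral, step of its proof.

\begin{pro}\label{p:poly}
For every $\varepsilon>0$ there are a smooth triangulation $\K$ of $\M$ and an $m$-dimensional submanifold $\Gamma$ of $\M\setminus\K^{m-1}$ such that $\Ha^m(\Gamma)\leq\Mass(T)+\varepsilon$ and $\cur{\Gamma}-T=\partial S$, where $S$ is an integral current in $\M$ with $\Mass(S)<\varepsilon$.
\end{pro}

\subsection{Homotopy theory and cobordism}

We write $K_r=K(\Z_2,r)$, with fundamental class $\iota$, and denote by $\A$ the Steenrod algebra. The \emph{excess} of an admissible sequence $I=(i_1,i_2,\dots)$ is $i_1-i_2-i_3-\cdots$. By Serre \cite{Ser}, $H^*(K_r)$ is the polynomial algebra on the $\Sq^I\iota$ with $I$ admissible of excess less than $r$. The admissible sequences of excess exactly $r$ give the $2^l$-th powers, $l\geq1$, of these generators, each once.

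We use Whitehead's theorem in the following form.

\begin{thm}[{\cite[Th\'eor\`eme II.6]{Thom}, \cite[Corollary 7.6.23]{Spa}}]\label{t:white}
Let $f:A\to B$ be a map of simply connected complexes of finite type. If for each prime $p$ the induced map on $H^i(\,\cdot\,,\Z_p)$ is bijective for $i<s$ and injective for $i=s$, then $f$ is an $s$-equivalence. For any $s$-equivalence and any complex $X$, the map $[X,A]\to[X,B]$ is onto if $\dim X\leq s$, and bijective if $\dim X<s$.
\end{thm}

Let $\Th$ be the Thom space of the universal bundle $\gamma^n$ over $BO(n)$, and $u$ its Thom class. Then
\begin{equation}\label{e:thomspace}
\widetilde H^*(\Th)=u\cdot\Z_2[w_1,\dots,w_n],\qquad \Sq^iu=uw_i,\qquad (ua)(ub)=u\,w_nab .
\end{equation}
For an odd prime $p$, the group $\widetilde H^{n+i}(\Th,\Z_p)$ is the part of $H^i(BSO(n),\Z_p)$ on which reversal of orientation acts by $-1$. Hence $\widetilde H^*(\Th,\Z_p)$ vanishes if $n$ is odd. If $n$ is even, it vanishes below degree $2n$ and equals $\Z_p$ in degree $2n$, where it comes from the Euler class. The space $\Th$ is $(n-1)$-connected with $\pi_n=\Z_2$, so $u:\Th\to K_n$ is an $(n+1)$-equivalence. For $n=1$ it is a homotopy equivalence. See \cite[Chapitre II]{Thom} for these facts.

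We say that a class of degree $n$ \emph{lifts} on a space $X$ if it equals $f^*u$ for some map $f:X\to\Th$. By cellular approximation of the identity, whether $x$ lifts on the $s$-skeleton of $\M$ does not depend on the cell decomposition.

\begin{definition}\label{d:dtau}
We denote by $d(\tau)$ the least integer $k\geq-1$ such that $x$ lifts on the $(m+n-k-1)$-skeleton of $\M$.
\end{definition}

For a smooth triangulation $\K$, the set $\M\setminus\K^k$ deformation retracts onto the $(m+n-k-1)$-skeleton of the dual cell decomposition. Therefore
\begin{equation}\label{e:dual}
d(\tau)\leq k\quad\Longleftrightarrow\quad x\text{ lifts on }\M\setminus\K^k .
\end{equation}

In transversality arguments we replace $BO(n)$ by a compact Grassmannian of large dimension. This does not change the homotopy classes of maps from open subsets of $\M$ to $\Th$. Such a map is \emph{transverse} if it is smooth near the preimage of the zero section and transverse to the zero section.

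\begin{lem}\label{l:PT}
If a cycle in $\tau$ is carried, in an open set $X\subset\M$, by a submanifold $\Gamma$ of $X$, then there is a transverse map $F:X\to\Th$ with $F^{-1}(BO(n))=\Gamma$ and $F^*u=x|_X$.
\end{lem}

\begin{proof}
Take the Thom collapse onto a tubular neighborhood of $\Gamma$ which is closed in $X$. Both $F^*u$ and $x|_X$ are Poincar\'e dual to the class of $\Gamma$ in the Borel--Moore homology of $X$, the latter because duality commutes with restriction to open sets.
\end{proof}

Let $\F=U\cdot\Z_2[w_1,w_2,\dots]$ be the cohomology of the unoriented Thom spectrum, graded so that $U$ has degree $n$. Sending $U$ to $u$, and $w_i$ to $0$ for $i>n$, defines a surjection of $\A$-modules $q:\F\to\widetilde H^*(\Th)$. Thom proved that $\F$ is a free $\A$-module \cite[Chapitre II]{Thom}. Call a homogeneous element \emph{indecomposable} if it does not lie in $\sum_{i>0}\Sq^i\F$. Indecomposable elements of distinct degrees can be completed to a homogeneous $\A$-basis of $\F$.

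\begin{lem}\label{l:indec}
The elements $Uw_1^{2^i}$, $i\geq1$, are indecomposable. If $n+1\geq4$ is a power of two, so are $Uw_1w_n$ and $Uw_2w_n$.
\end{lem}

\begin{proof}
Let $V$ be a closed manifold with stable normal bundle $\nu$. Up to a shift of degree, the functional $Ua\mapsto\langle a(\nu),[V]\rangle$ is induced by the Thom collapse map of a sphere. It therefore vanishes on $\Sq^i\F$ for $i>0$, and it suffices to exhibit nonzero normal Stiefel--Whitney numbers.

For $V=\RP^{2^i}$ we have $w(\nu)=(1+t)^{2^i-1}=1+t+\dots+t^{2^i-1}$. This detects $w_1^{2^i}$, and also $w_1w_n$ when $2^i=n+1$.

For $w_2w_n$ put $s=(n+1)/2$ and let $V$ be the Dold manifold $P(1,s)$, of dimension $n+2$. By \cite{Dol}, $H^*(V)=\Z_2[t,h]/(t^2,h^{s+1})$ with $\deg t=1$ and $\deg h=2$, and $w(V)=(1+t)(1+t+h)^{s+1}$. Since $s\geq2$ is a power of two, $w(\nu)=(1+t)(1+t+h)^{s-1}$. So $w_2(\nu)=h$ and $w_n(\nu)=th^{s-1}$, and their product is nonzero.
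\end{proof}

\begin{lem}\label{l:identity}
For every $r\geq1$ we have, in $H^*(\Th)$,
\[
\sum_{i\geq 0,\ 2^i\leq r}\Sq^{r-2^i}\big(uw_1^{2^i}\big)=uw_1w_{r-1}.
\]
The right-hand side equals $u\cdot\Sq^1u$ for $r=n+1$, and vanishes for $r>n+1$.
\end{lem}

\begin{proof}
With $w=1+w_1+\dots+w_n$, the total square of $uw_1^{2^i}$ is $uw\,(w_1^{2^i}+w_1^{2^{i+1}})$. The sum over $i\geq0$ telescopes to $uww_1$. Take the component of degree $n+r$ and use \eqref{e:thomspace}.
\end{proof}

\section{Squeezing maps}\label{s:squeeze}

The next lemma is a noncompact variant of the squeezing maps in \cite[Section 3]{ABCD}. We write $|\Lambda^md\Phi|$ for the operator norm of $d\Phi$ on $m$-vectors.

\begin{lem}\label{l:squeeze}
Let $\K$ be a smooth triangulation of $\M$, let $-1\leq k\leq m-2$, put $X=\M\setminus\K^k$, and let $O$ be an open neighborhood of $\K^{m-1}$ in $\M$. There is an open set $W$, with $\K^{m-1}\cap X\subset W\subset O\cap X$, with the following property. For every continuous $\theta:X\to(0,\infty)$ there is a diffeomorphism $\Phi$ of $X$ such that
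\[
\Phi=\mathrm{id}\ \text{ on }X\setminus O,\qquad |d\Phi|\leq C\ \text{ on }X,\qquad |\Lambda^md\Phi|\leq\theta\ \text{ on }W,
\]
where $C$ depends only on $m$.
\end{lem}

\begin{proof}
Given a positive continuous function $e$ on a manifold, there is a smooth positive function $s$ with $s+|ds|\leq e$: sum the members of a compactly supported partition of unity with small positive coefficients. We use this to choose the functions $r$ and $s$ below.

By induction on $i=k,\dots,m-1$, we construct an open set $W_i$ with $\K^i\cap X\subset W_i\subset O\cap X$ which has the stated property with the constant $36^{i-k}$. For $i=k$ take $W_k=\emptyset$ and $\Phi=\mathrm{id}$. Suppose that $W_{i-1}$ is given.

\smallskip
\noindent\textbf{Step 1: squeezing towards the $i$-simplices.}
Let $L=\K^i\setminus\K^{i-1}$ be the union of the open $i$-simplices. The sets $L\setminus W_{i-1}$ and $\K^{i-1}\cap X$ are disjoint and closed in $X$. Let $\chi$ be the restriction to $L$ of a smooth function $X\to[0,1]$ equal to $1$ near the first set and to $0$ near the second.

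Give the normal bundle of $L$ the metric defined by the normal connection. Choose a smooth $r:L\to(0,1]$ with
\[
|dr|\leq1,\qquad r|d\chi|\leq1,\qquad r\leq\dist(\cdot,\K^{i-1}).
\]
Take it so small that the exponential map embeds $D=\{(p,v):|v|<2r(p)\}$ into $O\setminus\K^{i-1}$, with differential and inverse differential of norm at most $2$. We identify $D$ with its image. The set $D'=\{(p,v):p\in\spt\chi,\ |v|\leq r(p)\}$ is closed in $X$, by the last condition on $r$ and because $\chi$ vanishes near $\K^{i-1}\cap X$.

Fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $[0,\frac12]$, $\psi=0$ on $[1,\infty)$ and $|\psi'|\leq3$. For a smooth $s:L\to[0,1]$ with $|ds|\leq1$, set
\[
\Theta_s(p,v)=(p,hv),\qquad h=1-(1-s(p))\,\chi(p)\,\psi\big(|v|/r(p)\big),
\]
and extend $\Theta_s$ by the identity outside $D'$. This is a smooth self-map of $X$ which fixes $\K^i\cap X$ pointwise. If $s>0$, then $h$ is positive, nondecreasing in $|v|$, and equal to $1$ for $|v|\geq r(p)$, so $\Theta_s$ is a diffeomorphism. On $D'$ we have
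\[
|v|\,|dh|\leq r|ds|+r|d\chi|+3(1+|dr|)\leq8 .
\]
Hence $|d\Theta_s|\leq9$ in the bundle metric, and $|d\Theta_s|\leq36$ in the metric of $\M$.

Let $D''$ be the open set of all $(p,v)$ with $p$ interior to $\{\chi=1\}$ and $|v|<r(p)/2$. It contains $L\setminus W_{i-1}$, and on it $\Theta_s(p,v)=(p,s(p)v)$. In the bundle metric, the differential of this map is within $s(p)+|ds(p)|$ of a linear map of rank $i<m$. Consequently
\begin{equation}\label{e:jac}
|\Lambda^md\Theta_s|(p,v)\leq C(m)\,\big(s(p)+|ds(p)|\big)\qquad\text{on }D''.
\end{equation}

\smallskip
\noindent\textbf{Step 2: composition.}
Let $W'$ be the set of points of $X$ which $\Theta_t$ maps into $W_{i-1}$ for every constant $t\in[0,1]$. It is open, and $\K^i\cap W_{i-1}\subset W'\subset W_{i-1}$. Moreover $\Theta_s(W')\subset W_{i-1}$ for every function $s$ as above. Put $W_i=D''\cup W'$.

Given $\theta$, use \eqref{e:jac} to choose $s>0$ with $36^{m(i-1-k)}|\Lambda^md\Theta_s|\leq\theta$ on $D''$. This is possible because $p\mapsto\min_{|v|\leq r(p)}\theta(p,v)$ is positive and continuous. Let $\Phi'$ be the diffeomorphism given by the inductive hypothesis for the function $36^{-m}\,\theta\circ\Theta_s^{-1}$, and put $\Phi=\Phi'\circ\Theta_s$. Then $|\Lambda^md\Phi|\leq\theta$ holds on $D''$ by the choice of $s$, and on $W'$ by the choice of $\Phi'$. Finally, $\Phi$ is the identity outside $O$ and $|d\Phi|\leq36^{i-k}$.
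\end{proof}

\section{Geometric measure theory propositions}\label{s:GMT}

\subsection{Approximation with a prescribed singular dimension}

\begin{pro}\label{p:approx}
If $d(\tau)\leq k\leq m-2$, then conclusions (1) and (2) of Theorem \ref{t:main} hold for some smooth triangulation $\K$ and some submanifold $\Sigma$ of $\M\setminus\K^k$.
\end{pro}

\begin{proof}
Let $\K$ and $\Gamma$ be given by Proposition \ref{p:poly} with $\varepsilon/2$ in place of $\varepsilon$. Fix $\delta>0$ and an open neighborhood $O$ of $\K^{m-1}$ with $\Ha^m(\Gamma\cap O)<\delta$. Put $X=\M\setminus\K^k$ and $Z=\K^{m-1}\cap X$, and let $W$ be as in Lemma \ref{l:squeeze}.

By \eqref{e:dual} there is a map $f:X\to\Th$ with $f^*u=x|_X$. By Lemma \ref{l:PT} there is a transverse map $F:X\setminus Z\to\Th$ with $F^{-1}(BO(n))=\Gamma$ and $F^*u=x|_{X\setminus Z}$. The set $X\setminus Z=\M\setminus\K^{m-1}$ has the homotopy type of an $n$-complex, and $u:\Th\to K_n$ is an $(n+1)$-equivalence. So there is a homotopy $G_t$ on $X\setminus Z$ with $G_0=F$ and $G_1=f$.

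Take a continuous $\varphi:X\to[0,1]$ equal to $0$ near $X\setminus W$ and to $1$ near $Z$. The map $p\mapsto G_{\varphi(p)}(p)$ equals $f$ near $Z$, and so extends continuously to $X$. It equals $F$ near $X\setminus W$. By the relative transversality theorem we can make it transverse on $X$ without changing it on $X\setminus W$. The preimage $N$ of the zero section is then an $m$-dimensional submanifold of $X$ with $N\setminus W=\Gamma\setminus W$.

The volume of $N$ may be infinite, but it is locally finite in $X$. Hence there is a continuous $\theta>0$ on $X$ with $\int_N\theta\,d\Ha^m<\delta$. Let $\Phi$ be the corresponding diffeomorphism of Lemma \ref{l:squeeze}, and set $\Sigma=\Phi(N)$. This is a submanifold of $X$ with $\Sigma\setminus O=\Gamma\setminus O$. By the area formula,
\[
\Ha^m(\Sigma\cap O)\leq\int_{N\cap W}\theta\,d\Ha^m+C^m\,\Ha^m(\Gamma\cap O)\leq(1+C^m)\delta .
\]
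In particular $\Sigma$ has finite volume. The flat $(m-1)$-chain $\partial\cur{\Sigma}$ is supported in $\K^k$, so it vanishes by (F1). Thus $\cur{\Sigma}-\cur{\Gamma}$ is a cycle of mass at most $(2+C^m)\delta$. The constant $C$ does not depend on $\delta$. For small $\delta$ this mass is less than $\varepsilon/2$, and by (F2) the cycle bounds a current of mass less than $\varepsilon/2$. Together with the properties of $\Gamma$, this gives (1) and (2).
\end{proof}

\subsection{A lower bound for the singular set}

\begin{pro}\label{p:lower}
There is $c=c(\M)>0$ with the following property. If $0\leq k\leq m$ is an integer and some cycle $T$ in $\tau$ satisfies $\Ha^k(\Sing T)<c$, then $d(\tau)\leq k-1$.
\end{pro}

\begin{proof}
Put $Z=\Sing T$. Fix a smooth triangulation $\K$, an embedding $\M\subset\R^N$, the projection $\pi$ of a tubular neighborhood onto $\M$, and a small closed ball $B\subset\R^N$ centered at $0$.

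Let $\sigma$ be a closed $(m+n-k)$-simplex of $\K$. The map $G:\sigma\times B\to\M$, $G(p,a)=\pi(p+a)$, is the restriction to a compact set of a submersion with fibers of dimension $N-k$. Cover $\sigma\times B$ by finitely many charts in which this submersion is a projection. The elementary estimate $\Ha^{N}(E\times[0,1]^{N-k})\leq C\Ha^k(E)$ then gives $\Ha^N(G^{-1}(Z))\leq C\Ha^k(Z)$, with $C$ independent of $Z$.

Project to $B$ and sum over $\sigma$. The set of $a\in B$ for which $\pi(\K^{m+n-k}+a)$ meets $Z$ has measure at most $C\Ha^k(Z)$. If $c$ is small, some $a\in B$ lies outside this set. Then $p\mapsto\pi(p+a)$ maps $\K^{m+n-k}$ into $\M\setminus Z$, and it is homotopic in $\M$ to the inclusion. By Lemma \ref{l:PT}, $x$ lifts on $\M\setminus Z$. Hence it lifts on $\K^{m+n-k}$.
\end{proof}

\section{Proof of the theorem}\label{s:proof}

We first prove the topological results we need. Let $n\geq2$. Choose a homogeneous $\A$-basis $(e_\alpha)$ of $\F$ with $e_0=U$ and $e_1=Uw_1^2$, and put $n_\alpha=\deg e_\alpha$. Define
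\[
Y=\prod_{n_\alpha\leq2n+2}K_{n_\alpha},\qquad H:\Th\to Y,\qquad H^*\iota_\alpha=q(e_\alpha),
\]
where $\iota_\alpha$ is the fundamental class of the corresponding factor. The following count, valid for any such basis, is proved in Appendix \ref{s:app}.

\begin{lem}\label{l:count}
The map $H^*:H^i(Y)\to H^i(\Th)$ is onto for $i\leq2n+2$. Its kernel is zero for $i\leq2n$, has dimension $1$ for $i=2n+1$, and, if $n\geq3$, has dimension $3$ for $i=2n+2$.
\end{lem}

The space $Y$ has no reduced cohomology at odd primes. So Theorem \ref{t:white} gives Thom's result that $H$ is a $2n$-equivalence, and every class of degree $n$ lifts on a complex of dimension at most $2n$. When $n+1$ is a power of two, we can go two degrees further.

\begin{thm}\label{t:criterion}
Let $n+1\geq4$ be a power of two and let $X$ be a complex of dimension at most $2n+2$. A class $x\in H^n(X)$ lifts if and only if $(\Sq^1x)^2=xy$ for some $y\in H^{n+2}(X)$. In particular, $x$ always lifts when $\dim X\leq2n+1$.
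\end{thm}

\begin{proof}
By \eqref{e:thomspace} we have $(\Sq^1u)^2=u\cdot(uw_1^2)$, so the condition is necessary.

For the converse, use Lemma \ref{l:indec} to choose a basis containing $Uw_1w_n$ and $Uw_2w_n$. Let $Y'$ be obtained from $Y$ by omitting the corresponding factors $K_{2n+1}$ and $K_{2n+2}$, and let $H':\Th\to Y'$ be the resulting map. The image of $H'^*$ is closed under cup products and Steenrod squares, so it contains
\[
u\cdot\Sq^1u=uw_1w_n\qquad\text{and}\qquad u\cdot\Sq^2u=uw_2w_n .
\]
Hence $H'^*$ has the same image as $H^*$, and it is onto in degrees at most $2n+2$. Omitting the two factors lowers $\dim H^{2n+1}(Y)$ by $1$ and $\dim H^{2n+2}(Y)$ by $2$. By Lemma \ref{l:count}, $H'^*$ is therefore bijective in degrees at most $2n+1$, and its kernel in degree $2n+2$ has dimension $1$. This kernel is spanned by the nonzero class
\[
\mu=(\Sq^1\iota_0)^2+\iota_0\iota_1 .
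\]

Let $E\to Y'$ be the principal fibration with fiber $K_{2n+1}$ classified by $\mu$. Since $H'^*\mu=0$, the map $H'$ lifts to a map $H'':\Th\to E$. Consider the Serre spectral sequence of $E\to Y'$ in total degrees at most $2n+2$. Off the base it contains only the classes $\iota$ and $\Sq^1\iota$ of the fiber. They transgress to $\mu$ and to
\[
\Sq^1\mu=\Sq^1\iota_0\cdot\iota_1+\iota_0\cdot\Sq^1\iota_1\neq0 .
\]
So in these degrees $H^*(E)$ is the quotient of $H^*(Y')$ by $\mu$, and $H''^*$ is bijective. Neither $E$ nor $\Th$ has reduced cohomology at odd primes, as $n$ is odd. By Theorem \ref{t:white}, $H''$ is a $(2n+2)$-equivalence.

Now suppose $(\Sq^1x)^2=xy$. Let $g:X\to Y'$ pull back $\iota_0$ to $x$, $\iota_1$ to $y$, and the other fundamental classes to $0$. Then $g^*\mu=0$. So $g$ lifts to $E$, and then up to homotopy to a map $f:X\to\Th$. We have $f^*u=g^*\iota_0=x$.
\end{proof}

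The next two statements use that $\M$ is a closed manifold.

\begin{lem}\label{l:duality}
If $m\leq n+4$, then $(\Sq^1x)^2\in x\cdot H^{n+2}(\M)$.
\end{lem}

\begin{proof}
We may assume $m\geq n+2$, since otherwise $H^{2n+2}(\M)=0$. Under the Poincar\'e pairing, the annihilator of $x\cdot H^{n+2}(\M)$ consists of the classes $z\in H^{m-n-2}(\M)$ with $xz=0$. We must show that $(\Sq^1x)^2z=0$ for each such $z$. The Cartan formula gives
\[
0=\Sq^2(x^2z)=(\Sq^1x)^2z+x^2\,\Sq^2z .
\]
Since $\deg z\leq2$, the class $\Sq^2z$ is $0$ or $z^2$. In both cases $x^2\,\Sq^2z=0$.
\end{proof}

\begin{pro}\label{p:even}
Let $n$ be even and $m=n+1$. If $\M$ is orientable, or if $n$ is a power of two, then $x$ lifts on $\M$.
\end{pro}

\begin{proof}
Regard $H$ as an inclusion. For every prime $p$, the group $H^i(Y,\Th,\Z_p)$ vanishes for $i\leq2n$ and equals $\Z_p$ for $i=2n+1$. For $p=2$ this follows from Lemma \ref{l:count}, and for odd $p$ the group is $\widetilde H^{i-1}(\Th,\Z_p)$. The integral homology groups of the pair are finitely generated, so the first nonzero one is $H_{2n+1}\cong\Z$. By the relative Hurewicz theorem, the pair is $2n$-connected with $\pi_{2n+1}\cong\Z$.

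Let $\kappa\in H^{2n+1}(Y,\Z)$ be the image of a generator of $H^{2n+1}(Y,\Th,\Z)$. As $\dim\M=2n+1$, the only obstruction to deforming a map $g:\M\to Y$ into $\Th$ is $g^*\kappa$. It suffices to find $g$ with $g^*\iota_0=x$ and $g^*\kappa=0$.

The homotopy groups of $Y$ are finite, so $\kappa$ is a torsion class. If $\M$ is orientable, then $H^{2n+1}(\M,\Z)\cong\Z$ and $g^*\kappa=0$ for every $g$.

Suppose that $\M$ is not orientable and $n=2^j$. Reduction mod 2 is injective on $H^{2n+1}(\M,\Z)\cong\Z_2$, and the reduction of $\kappa$ lies in $\ker H^*$. By Lemma \ref{l:indec} we may choose the basis with $e_i=Uw_1^{2^i}$ for $1\leq i\leq j$. By Lemmas \ref{l:identity} and \ref{l:count}, the kernel of $H^*$ in degree $2n+1$ is then spanned by
\[
\kappa'=\iota_0\,\Sq^1\iota_0+\Sq^n\Sq^1\iota_0+\sum_{i=1}^{j}\Sq^{n+1-2^i}\iota_i ,
\]
whose last term is $\Sq^1\iota_j$. The map $\Sq^1:H^{2n}(\M)\to H^{2n+1}(\M)$ is multiplication by $w_1(\M)\neq0$, so it is onto. Choose $y$ with $\Sq^1y=x\,\Sq^1x+\Sq^n\Sq^1x$. Let $g$ pull back $\iota_0$ to $x$, $\iota_j$ to $y$, and the other fundamental classes to $0$. Then $g^*\kappa'=0$, and hence $g^*\kappa=0$.
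\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We claim that $d(\tau)\leq d(m,n)$. For $n=1$ every class lifts, so let $n\geq2$. By definition, if $x$ lifts on the $s$-skeleton of $\M$, then $d(\tau)\leq\max\{-1,m+n-s-1\}$.

One can always take $s=2n$. This gives the third row of the table, and the second row apart from the entry $m=n+1$, which is Proposition \ref{p:even}. If $n+1$ is a power of two, Theorem \ref{t:criterion} allows $s=2n+1$. If in addition $m\leq n+4$, Theorem \ref{t:criterion} and Lemma \ref{l:duality} allow $s=2n+2$. This gives the first row, and the claim is proved.

Since $d(m,n)\leq m-2$, Proposition \ref{p:approx} with $k=d(m,n)$ gives (1) and (2). Under the hypothesis of (3), Proposition \ref{p:lower} gives $d(\tau)\leq k$, and Proposition \ref{p:approx} applies with this $k$.
\end{proof}

\begin{remark}
Propositions \ref{p:approx} and \ref{p:lower} show that $d(\tau)$ is the minimum of the Hausdorff dimension of $\Sing T$ over all cycles $T$ in $\tau$, with the convention $\dim\emptyset=-1$. In particular, this minimum is an integer and depends only on the homotopy type of the pair $(\M,x)$.
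\end{remark}

\section{Optimality of the construction}\label{s:opt}

If $x$ does not lift on the $s$-skeleton of $\M$, where $s\leq m+n$, then $d(\tau)\geq m+n-s$. We construct four families of such classes.

\subsection{Sphere bundles over projective spaces}

Let $n\geq2$ and let $\ell$ be the tautological line bundle over $\RP^r$. Set
\[
\M_r=S(\ell\oplus\R^n)\times S^n ,
\]
a connected closed manifold of dimension $2n+r$. The sphere bundle $S(\ell\oplus\R^n)$ is the fiberwise one-point compactification of $\ell\oplus\R^{n-1}$. Let $a\in H^n(\M_r)$ be the pull-back of the Thom class of the latter bundle, and let $b$ be the pull-back of the generator of $H^n(S^n)$.

\begin{pro}\label{p:bundles}
The class $x=a+b$ does not lift on $\M_r$ in the following cases:
\begin{itemize}
\item[(a)] $r=1$, and neither $n$ nor $n+1$ is a power of two;
\item[(b)] $r=3$, and $n+1\geq4$ is a power of two.
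\end{itemize}
\end{pro}

\begin{proof}
Write $P=H^*(\RP^r)=\Z_2[t]/(t^{r+1})$. The total squares of $a$ and $b$ are $(1+t)a$ and $b$. In particular $a^2=\Sq^na=0$, and so $x\,\Sq^1x=tab$. By the Leray--Hirsch theorem,
\[
H^*(\M_r)=P\oplus Pa\oplus Pb\oplus Pab ,
\]
and by the Cartan formula each summand is an $\A$-submodule. The projection $\pi$ onto $Pab$ is thus $\A$-linear, and it vanishes in degrees below $2n$.

Suppose that $x=f^*u$, and put $y_i=\pi f^*(uw_1^{2^i})$. Then $y_i=0$ whenever $2^i<n$. Applying $\pi f^*$ to the identity of Lemma \ref{l:identity} in degrees $2n+1$ and $2n+3$, we obtain
\begin{equation}\label{e:two}
\sum_{n\leq2^i\leq n+1}\Sq^{n+1-2^i}y_i=tab,\qquad\sum_{n\leq2^i\leq n+3}\Sq^{n+3-2^i}y_i=0 .
\end{equation}
In case (a) the first sum is empty, while $tab\neq0$. In case (b) the only power of two in $[n,n+3]$ is $n+1=2^j$, so \eqref{e:two} reads $y_j=tab$ and $\Sq^2y_j=0$. But the total square of $tab$ is $(t+t^2)(1+t)ab=(t+t^3)ab$, so $\Sq^2y_j=t^3ab\neq0$. Both cases are contradictory.
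\end{proof}

\subsection{Even codimension}

Let $\beta$ be the Bockstein from mod 2 to integral cohomology. Teichner \cite{Tei} constructed a connected closed $6$-manifold $V$ and a class $x_0\in H^2(V)$ with $\beta(x_0^2)\neq0$; see also \cite[Section 6]{Cal}. We transport this example to all even codimensions, using the obstruction $\beta(x^2)$ considered in \cite{GS}.

\begin{pro}\label{p:teichner}
For every even $n\geq2$ there are a connected closed $(2n+2)$-manifold $\M$ and a class $x\in H^n(\M)$ which does not lift on the $(2n+1)$-skeleton.
\end{pro}

\begin{proof}
Write $n=2+2l$. Take $\M=V\times\CP^{2l}$ and $x=x_0\times h^l$, where $h$ is the integral hyperplane class. By the K\"unneth theorem, $\beta(x^2)=\beta(x_0^2)\times h^{2l}$ is nonzero in $H^{2n+1}(\M,\Z)$. It remains nonzero on the $(2n+1)$-skeleton. On the other hand $\beta(u^2)=0$, because $u^2$ is the pull-back, under the diagonal, of the Thom class of the orientable bundle $\gamma^n\oplus\gamma^n$.
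\end{proof}

\subsection{Odd codimension}

We finally show that Lemma \ref{l:duality} fails for $m=n+5$.

\begin{lem}\label{l:eleven}
There are a connected closed $11$-manifold $V$ and classes $v,z\in H^3(V)$ with $vz=0$ and $(\Sq^1v)^2z\neq0$.
\end{lem}

\begin{proof}
Let $v,z$ be the fundamental classes of $K_3\times K_3$, put $R=vz$, and let $B\to K_3\times K_3$ be the principal fibration with fiber $K_5$ classified by $R$. Abbreviate $v_i=\Sq^iv$ and $v_{i1}=\Sq^i\Sq^1v$, and similarly for $z$. The classes $v,v_1,v_2,v_{21},v_{31}$ and their counterparts for $z$ are among the polynomial generators of $H^*(K_3\times K_3)$.

We claim that $v_1^2z\neq0$ in $H^{11}(B)$. In positive degrees up to $10$, the cohomology of $K_5$ is spanned by classes $\Sq^I\iota$, which transgress to $\Sq^IR$. By the Serre spectral sequence, the kernel of $H^{11}(K_3\times K_3)\to H^{11}(B)$ is therefore spanned by the products $y\cdot\Sq^IR$ of degree $11$, with $y$ a monomial and $I$ admissible. There are eight of these, namely
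\begin{align*}
v_2\,R&=vv_2z,\\
v_1\,\Sq^1R&=v_1^2z+vv_1z_1,\\
v\,\Sq^2R&=vv_2z+vv_1z_1+v^2z_2,\\
\Sq^5R&=v^2z_2+v_2z^2,\\
\Sq^4\Sq^1R&=v_1^2z+v_{31}z_1+v_{21}z_2+v_2z_{21}+v_1z_{31}+vz_1^2,
\end{align*}
together with the first three with $v$ and $z$ interchanged. Consider the linear functional on $H^{11}(K_3\times K_3)$ equal to $1$ on the six monomials
\[
v_1^2z,\quad vv_1z_1,\quad v^2z_2,\quad vz_1^2,\quad v_1zz_1,\quad v_2z^2,
\]
and to $0$ on all other monomials. Each of the eight classes contains either none or two of these six, so the functional vanishes on the kernel. It does not vanish on $v_1^2z$, which proves the claim.

Every mod 2 homology class of $B$ is the image of the fundamental class of a closed smooth manifold \cite[Th\'eor\`eme III.2]{Thom}. Hence there is a map from a closed $11$-manifold $V$ to $B$ under which $v_1^2z$ pulls back to a nonzero class. Passing to a component, we may take $V$ connected. Since $vz=0$ in $H^*(B)$, the pull-backs of $v$ and $z$ are as required.
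\end{proof}

\begin{pro}\label{p:odd}
For every odd $n\geq3$ there are a connected closed $(2n+5)$-manifold $\M$ and a class $x\in H^n(\M)$ which does not lift on the $(2n+2)$-skeleton.
\end{pro}

\begin{proof}
Write $n=3+2l$. With $V,v,z$ as in Lemma \ref{l:eleven}, take $\M=V\times\CP^{2l}$ and $x=v\times h^l$. Then $xz=0$, while $(\Sq^1x)^2z=(\Sq^1v)^2z\times h^{2l}\neq0$. So $(\Sq^1x)^2$ is not divisible by $x$ in $H^*(\M)$. Restriction to the $(2n+2)$-skeleton is bijective on $H^{n+2}$ and injective on $H^{2n+2}$, so it is not divisible there either. Since $(\Sq^1u)^2=u\cdot(uw_1^2)$, the class $x$ does not lift on that skeleton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
By Proposition \ref{p:lower}, it suffices to find a class with $d(\tau)\geq d(m,n)$. The examples above give the following bounds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|l}
\text{codimension }n\geq 2 & m & d(\tau)\geq & \\ \hline
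n+1\text{ a power of two} & n+3 & 0 & \text{Proposition \ref{p:bundles}(b)}\\
n+1\text{ a power of two} & n+5 & 3 & \text{Proposition \ref{p:odd}}\\
n\text{ a power of two} & n+2 & 1 & \text{Proposition \ref{p:teichner}}\\
\text{all other }n & n+1 & 0 & \text{Proposition \ref{p:bundles}(a)}
\end{array}
\]
If $x$ does not lift on the $s$-skeleton of $\M$, then $x\times1$ does not lift on the $s$-skeleton of $\M\times S^1$, which contains a copy of the former. So multiplying an example by a circle keeps $n$ fixed and raises both $m$ and the lower bound for $d(\tau)$ by one. Starting from the four rows above, this produces every nonnegative value $d(m,n)$.
\end{proof}

\appendix

\section{Cohomology of the Thom space beyond the stable range}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:count}]
The elements $\Sq^Ie_\alpha$, with $I$ admissible, form a vector space basis of $\F$, and $H^*(\Sq^I\iota_\alpha)=q(\Sq^Ie_\alpha)$. Since $q$ is onto, $H^*$ is onto in degrees at most $2n+2$.

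It remains to compare dimensions. Let $0<i\leq2n+1$, or let $i=2n+2$ and $n\geq3$. Then $i<3n$, so a monomial of degree $i$ in the polynomial generators of $H^*(Y)$ has at most two factors. By Serre's theorem, a basis of $H^i(Y)$ consists of the classes $\Sq^I\iota_\alpha$ with $I$ admissible of excess at most $n_\alpha$, together with the products of two distinct generators. Let $p_i$ be the number of these products. Let $r_i$ be the number of basis elements $\Sq^Ie_\alpha$ of degree $i$ with excess greater than $n_\alpha$, and let $k_i$ be the dimension of $\ker q$ in degree $i$. Then
\[
\dim H^i(Y)=\dim\F^i-r_i+p_i,\qquad \dim H^i(\Th)=\dim\F^i-k_i ,
\]
so the kernel of $H^*$ has dimension $p_i-r_i+k_i$.

Since $Uw_1=\Sq^1U$ and $Uw_2=\Sq^2U$, the only $e_\alpha$ of degree at most $n+2$ are $e_0$ and $e_1$. So there are no products of distinct generators in degrees up to $2n$. In degree $2n+1$ there is only $\iota_0\,\Sq^1\iota_0$. In degree $2n+2$ there are only $\iota_0\,\Sq^2\iota_0$ and $\iota_0\iota_1$.

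If $I$ has excess greater than $n_\alpha$, then $\Sq^Ie_\alpha$ has degree at least $2n_\alpha+1$. In our range this forces $\alpha=0$. Then $I$ has sum at most $n+2$ and excess at least $n+1$, so it has a single entry. The only such elements are thus $\Sq^{n+1}U$ and $\Sq^{n+2}U$.

Finally, $\ker q$ vanishes in degrees up to $2n$. It is spanned by $Uw_{n+1}$ in degree $2n+1$, and by $Uw_{n+2}$ and $Uw_1w_{n+1}$ in degree $2n+2$.

Hence $(p_i,r_i,k_i)$ equals $(0,0,0)$ for $i\leq2n$, $(1,1,1)$ for $i=2n+1$, and $(2,1,2)$ for $i=2n+2$. The kernel has dimension $0$, $1$ and $3$ respectively.
\end{proof}

\end{document}
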